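\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title[Cohomology of Mixed Block Substitution Tiling Spaces]{Cohomology of Mixed Block Substitution Tiling Spaces in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\"ahler and Maloney showed that the first \v Cech cohomology group of a one-dimensional mixed substitution tiling space with $n$ tiles has rank at most $n^2-n+1$.
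We extend this to mixed substitutions on $n$ labelled cubes in $\R^d$.
In the top degree we find the largest possible rank exactly, for all $n$ and $d$.
In each degree $k\geq 1$ we show that the largest rank is asymptotic to $c(d,k)\,n^{2^k}$, where $c(d,k)$ is the value of an explicit finite packing problem.
For tiles of general shape there is no bound in terms of $n$, even for two rectangles in the plane.
\end{abstract}

\maketitle

\section{Introduction and Definitions}\label{SEC:intro}

This paper asks how large the cohomology of a substitution tiling space can be when the number $n$ of prototiles is given.
In dimension one the answer is due to G\"ahler and Maloney \cite{GM}: the rank of $H^1$ is at most $n^2-n+1$, even if several substitutions are mixed, and this value is attained.
Their proof modifies the complex of Anderson and Putnam \cite{AP}.
Rust \cite{R} later treated one-dimensional mixed systems with the complex of Barge and Diamond \cite{BD}.
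In higher dimensions there are effective methods for computing the cohomology of a given substitution \cite{AP,BDHS,LRT}, but we know of no earlier sharp bounds.

Some restriction on the shapes of the tiles is necessary when $d\geq2$, as Section \ref{SEC:shapes} shows.
We work with labelled cubes, that is, with symbolic substitutions on $\Z^d$.
Let $R(n,d,k)$ be the largest rank of $H^k(\Omega;\Z)$, where $\Omega$ ranges over the tiling spaces of primitive, recognizable mixed block substitution systems on $n$ letters in dimension $d$.
These terms are defined below.

\begin{thm}\label{THM:main}
Let $d\geq 1$.
\begin{enumerate}[(i)]
\item For every $n\geq 2$,
\[
R(n,d,d)=\beta(n,d):=1+\sum_{j=0}^d(-1)^{d-j}\binom dj n^{2^j}.
\]
\item For $1\leq k\leq d$,
\[
\lim_{n\to\infty}\frac{R(n,d,k)}{n^{2^k}}=c(d,k),
\]
where $c(d,k)$ is the rational number of Definition \ref{DEF:packing}.
\item We have $c(d,k)\geq\min\{\binom d{k-1},\binom dk\}$.
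Equality holds if $k\leq2$ or $d\leq 2k$, and so in every degree if $d\leq 6$.
For each $k\geq5$ the inequality is strict for infinitely many $d$.
\end{enumerate}
The lower bounds in (i) and (ii) are achieved by single substitutions.
\end{thm}

For $d=1$, the number in (i) is the bound $n^2-n+1$ of \cite{GM}.
For $d=2$ it is $n^4-2n^2+n+1$.
For $d=3$ the largest ranks of $H^1$, $H^2$ and $H^3$ are
\[
(1+o(1))\,n^2,\qquad (3+o(1))\,n^4,\qquad n^8-3n^4+3n^2-n+1 .
\]
Below the top degree we determine only the leading term, and we have no closed formula for $c(d,k)$ that covers all cases.

Section \ref{SEC:complex} describes the complex used in the computations.
Part (i) is proved in Section \ref{SEC:top}, and parts (ii) and (iii) in Section \ref{SEC:lower-degrees}.

\subsection{Cells and Patterns}

Let $\A$ be an alphabet with $n\geq2$ letters, and let $[d]=\{1,\dots,d\}$.
A \emph{configuration} is a map $x:\Z^d\to\A$, and its shifts are $(\sigma^tx)(z)=x(z+t)$.
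Intervals are intervals of integers.
For $B\subseteq\Z$ and $I\subseteq[d]$, let $B^I$ be the set of $z\in\Z^d$ with $z_i\in B$ for $i\in I$ and $z_j=0$ for $j\notin I$.
Let $e_1,\dots,e_d$ be the standard basis, and let $e_I=\sum_{i\in I}e_i$.

The \emph{cell} $(z,I)$ of the cubical grid has vertex set $z+\{0,1\}^I$.
Its \emph{type} is $I$ and its dimension is $|I|$.
An \emph{$I$-pattern} is a map $\{0,1\}^I\to\A$; we call it a \emph{$k$-pattern} if $|I|=k$.
A configuration puts an $I$-pattern on each cell of type $I$.
When a degree $k$ has been fixed, we write
\[
N=n^{2^k}
\]
for the number of $k$-patterns of one type.

\subsection{Mixed Block Substitutions}

A \emph{block substitution} with inflation factor $\lambda\geq2$ assigns to each letter $a$ a block $\phi(a):[0,\lambda)^d\to\A$.
It acts on configurations and finite patterns by
\[
\phi(y)(\lambda z+t)=\phi(y(z))(t),\qquad t\in[0,\lambda)^d .
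\]

\begin{defn}
A \emph{mixed block substitution system} is a sequence $\phi_1,\phi_2,\dots$ of block substitutions on $\A$, with inflation factors $\lambda_1,\lambda_2,\dots$.
For $l<m$ put $\phi_{l,m}=\phi_{l+1}\cdots\phi_m$.
Let $X_l$ be the set of configurations each of whose finite patterns occurs in some $\phi_{l,m}(a)$.

The system is \emph{primitive} if for each $l$ there is $m$ such that every $\phi_{l,m}(a)$ contains every letter.
It is \emph{recognizable} if, for each $m\geq1$, each $x\in X_{m-1}$ has exactly one expression $\sigma^t\phi_m(y)$ with $t\in[0,\lambda_m)^d$ and $y\in X_m$.
\end{defn}

A configuration $x$ gives a tiling of $\R^d$ in which the unit cube with lowest corner $z$ is labelled $x(z)$.
The translates of the tilings that come from $X_l$ form a tiling space $\Omega_l$.
The tiling space of the system is $\Omega=\Omega_0$.

\begin{remark}
All systems below are primitive and recognizable.
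Then $X_l$ is minimal, and each finite pattern of $X_l$ occurs in $\phi_{l,m}(a)$ for all $a$ once $m$ is large.
Also $\phi_{l,m}$ induces a homeomorphism $\Omega_m\to\Omega_l$.

Both hypotheses follow from the standing assumptions of \cite{GM}.
We do not need the substitutions to come from a finite family, and we do not use the self-correcting condition of that paper.
\end{remark}

\subsection{Cochains}

Only ranks concern us, so from now on all coefficients are rational.
Let $C^k(X_l)$ be the space of families $f=(f_I)_{|I|=k}$ of locally constant functions $X_l\to\Q$.
The \emph{value} of $f$ on the cell $(z,I)$ of $x$ is $f_I(\sigma^zx)$.
Put
\[
\Delta_jg=g\circ\sigma^{e_j}-g,\qquad D_J=\prod_{j\in J}\Delta_j,\qquad \eps(j,L)=(-1)^{|\{i\in L:\,i<j\}|}.
\]
The coboundary is
\[
(\delta f)_L=\sum_{j\in L}\eps(j,L)\,\Delta_jf_{L\setminus j}.
\]
This is the complex of pattern-equivariant cochains, and its cohomology $H^k(X_l)$ is naturally isomorphic to the \v Cech cohomology $H^k(\Omega_l;\Q)$ \cite{S}.
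In particular $\rank H^k(\Omega;\Z)=\dim H^k(X_l)$ for every $l$.

\section{The Dual Complex}\label{SEC:complex}

\begin{defn}
The \emph{full dual complex} $K(\A)$ has one $|I|$-dimensional cube for each $I\subseteq[d]$ and each $I$-pattern.
The faces of a cube are obtained by restricting its pattern.
The subcomplex formed by the patterns that occur in $X_l$ is denoted by $K_l$.
\end{defn}

For $d=1$ these are the one-sided collared complexes of \cite{GM}.
In higher dimensions the dual complex is due to G\"ahler.
It is a variant of the complex of \cite{BDHS}, and is described for a single substitution in \cite{LRT}.
We give the proof that it computes the cohomology of mixed systems, since the formulas are needed later.

The cellular cochains $C^*(K_l)$ form the subcomplex of $C^*(X_l)$ in which $f_I(x)$ depends only on the restriction of $x$ to $\{0,1\}^I$.
We write $Z^k(K_l)$ for the cocycles.
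Let $\Phi=\phi_{l,m}$, with inflation factor $\Lambda$.
For $t\in\Z^d$ define $\Phi_t^*:C^*(X_l)\to C^*(X_m)$ by
\begin{equation}\label{EQ:pullback}
(\Phi_t^*f)_I(y)=\sum_{z\in[0,\Lambda)^I}f_I(\sigma^{t+z}\Phi(y)).
\end{equation}
By telescoping, $\Phi_t^*$ commutes with $\delta$.
The map $\Phi^*:=\Phi_0^*$ is the pullback under the homeomorphism $\Omega_m\to\Omega_l$.
It therefore induces an isomorphism on cohomology, and it respects composition of substitutions.

\begin{lem}\label{LEM:homotopy}
Let $t\in[0,\Lambda)^d$.
Then $\Phi_t^*$ and $\Phi^*$ induce the same map on $H^k(X_l)$, and $\Phi_t^*$ sends $C^*(K_l)$ into $C^*(K_m)$.
If $f\in Z^k(K_l)$, then $\Phi_t^*f-\Phi^*f\in\delta C^{k-1}(K_m)$.
\end{lem}
\begin{proof}
The vertices of the cells $(t+z,I)$ in \eqref{EQ:pullback} have coordinates in $[0,2\Lambda)$ in the directions of $I$, and in $[0,\Lambda)$ in the other directions.
Their letters depend only on the restriction of $y$ to $\{0,1\}^I$.
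Hence $\Phi^*_t C^*(K_l)\subseteq C^*(K_m)$.

Define $(\iota_jf)_I=\eps(j,I\cup j)f_{I\cup j}$ if $j\notin I$, and $(\iota_jf)_I=0$ if $j\in I$.
Then $\delta\iota_j+\iota_j\delta=\Delta_j$, so each cocycle $f$ satisfies
\[
\Phi^*_{t+e_j}f-\Phi_t^*f=\Phi_t^*\Delta_jf=\delta\,\Phi_t^*\iota_jf .
\]
If $f\in Z^k(K_l)$ and both $t$ and $t+e_j$ lie in $[0,\Lambda)^d$, then the same inspection of vertices gives $\Phi_t^*\iota_jf\in C^{k-1}(K_m)$.
Now move from $0$ to $t$ in unit steps.
\end{proof}

\begin{prop}\label{PROP:limit}
The inclusions $C^*(K_l)\subseteq C^*(X_l)$ induce an isomorphism
\[
\varinjlim_{\phi_l^*} H^k(K_l)\cong H^k(\Omega;\Q).
\]
In particular the rank of $H^k(\Omega)$ is at most $\binom dkN$.
\end{prop}
\begin{proof}
Let $g\in C^*(X_l)$, and suppose that its components depend only on the letters in $[-\rho,\rho]^d$.
Choose $m$ with $\Lambda>2\rho$, and let $t=(\rho,\dots,\rho)$.
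Then \eqref{EQ:pullback} shows that $\Phi_t^*g\in C^*(K_m)$.

Applying this to a cocycle $g$, and using Lemma \ref{LEM:homotopy}, gives surjectivity.
For injectivity, suppose that $f\in Z^k(K_l)$ equals $\delta g$ with $g\in C^{k-1}(X_l)$.
Then $\Phi_t^*f=\delta\Phi_t^*g$ is a coboundary in $K_m$, and by the lemma so is $\Phi^*f$.
\end{proof}

Our lower bounds all come from the following consequence.

\begin{cor}\label{COR:survive}
Suppose that $\phi_m=\phi$ for all $m$, and write $K=K_0$.
If a subspace $V\subseteq Z^k(K)$ satisfies $\phi^*V=V$, then the rank of $H^k(\Omega)$ is at least the dimension of the image of $V$ in $H^k(K)$.
\end{cor}
\begin{proof}
The image is finite-dimensional and is mapped onto itself by $\phi^*$, so it injects into the direct limit.
\end{proof}

\section{The Rank of $H^d$}\label{SEC:top}

\begin{prop}\label{PROP:top}
The dimension of $H^d(K(\A))$ is $\beta(n,d)$.
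\end{prop}
\begin{proof}
Fix a letter $0\in\A$.
A \emph{partial pattern} is a map $p$ from a subset of $\{0,1\}^d$ to $\A\setminus\{0\}$.
Let $\chi_p$ be the indicator function of agreement with $p$.
The functions $\chi_p$ for which the domain of $p$ lies in $\{0,1\}^I$ form a basis of the functions on $I$-patterns.
So the coboundaries in degree $d$ are spanned by the differences $\chi_{p'}-\chi_p$, where $j\in[d]$, the domain of $p$ lies in the facet $z_j=0$, and $p'$ is the translate of $p$ by $e_j$.

The dimension of the quotient is thus the number of partial patterns up to translation.
The empty pattern forms one class.
Every other class has exactly one member whose domain meets all the facets $z_j=0$.
For $J\subseteq[d]$ there are $n^{2^{d-|J|}}$ partial patterns whose domains miss the facets $z_j=0$ with $j\in J$.
Inclusion and exclusion gives the formula.
\end{proof}

\begin{cor}\label{COR:top}
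The rank of $H^d(\Omega)$ is at most $\beta(n,d)$.
\end{cor}
\begin{proof}
Every $d$-cochain on $K_l$ extends to $K(\A)$, where it is a cocycle.
So $H^d(K_l)$ is a quotient of $H^d(K(\A))$, and Proposition \ref{PROP:limit} applies.
\end{proof}

The following substitution attains this bound, and completes the proof of Theorem \ref{THM:main}(i).

\begin{example}\label{EX:top}
Call a site $z$ of a pattern \emph{lonely} if its letter differs from the letters at both $z+e_1$ and $z-e_1$.
Choose a cubical pattern $W$, of side $s$, that contains every $d$-pattern and a lonely site, and whose two outermost layers consist of a single letter $0$.
For $\lambda>2s+4$, let $\phi(a)$ be the block of side $\lambda$ that has $W$ on $[2,s+2)^d$ and the letter $a$ everywhere else.
\end{example}

\begin{prop}
The substitution of Example \ref{EX:top} is primitive and recognizable.
For all large $\lambda$, the rank of $H^d(\Omega)$ is $\beta(n,d)$.
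\end{prop}
\begin{proof}
Every block contains $W$, so $\phi$ is primitive and $K_0=K(\A)$.
In a configuration $\phi(y)$, a lonely site must lie in a copy of $W$, away from its two outer layers.
So the set of lonely sites is $E+\lambda\Z^d$, where $E\subseteq[2,s+2)^d$ is non-empty and independent of $y$.
Since $\lambda>2s$, the only translations preserving this set are those in $\lambda\Z^d$.
Hence $\sigma^t\phi(y)$ determines $t$ modulo $\lambda$.
It then determines $y$, because $\phi(y)(\lambda z)=y(z)$.

We show that $\phi^*$ is invertible on $C^d=C^d(K(\A))$.
For a $d$-pattern $P$, let $P^j$ be the pattern that agrees with $P$ on the facet $z_j=0$ and is constant in direction $j$.
Put $(E_jf)(P)=f(P^j)$.
The $E_j$ are commuting idempotents.
If $W$ were absent, then \eqref{EQ:pullback} would give the operator
\[
B=\prod_{j=1}^d\bigl(1+(\lambda-1)E_j\bigr),
\]
since in each direction one of the $\lambda$ positions of a cell straddles two blocks and the others do not.
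Each factor has eigenvalues in $\{1,\lambda\}$, so $B$ is invertible.

The cells in \eqref{EQ:pullback} that meet a copy of $W$ all lie in the block $\phi(P(0))$.
So $\phi^*=B+F$, where $F$ does not depend on $\lambda$ and takes values in the subspace $G$ of functions of the letter $P(0)$.
On $G$ the operator $B$ is multiplication by $\lambda^d$.
Thus $\phi^*$ preserves $G$ and acts on it as $\lambda^d+F|_G$, which is invertible for large $\lambda$.
On $C^d/G$ it acts as $B$, which is also invertible.
Now apply Corollary \ref{COR:survive} with $V=C^d$, together with Proposition \ref{PROP:top} and Corollary \ref{COR:top}.
\end{proof}

\section{The Rank of $H^k$}\label{SEC:lower-degrees}

Below the top degree, a subcomplex of $K(\A)$ can have far more cohomology than $K(\A)$ itself, and a different argument is needed.
The extremal cocycles turn out to live on tubes that are bounded in a set $S$ of directions and infinite in the others.
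Different tubes compete for the $N$ patterns of each type.
They must also avoid the places where $2^k$ supertiles meet.
These two requirements become conditions (P1) and (P2) below.
Throughout this section $1\leq k\leq d$.

\subsection{A Packing Problem}

Let $S\subseteq[d]$, and let $\I$ be a family of $k$-element subsets of $S$.
Let $Z(S,\I)$ be the space of rational vectors $u=(u_I)$, indexed by all $k$-subsets of $S$, such that $u_I=0$ for $I\notin\I$ and
\begin{equation}\label{EQ:simplex}
\sum_{j\in L}\eps(j,L)\,u_{L\setminus j}=0\qquad\text{for all }L\subseteq S\text{ with }|L|=k+1 .
\end{equation}
These are the simplicial $(k-1)$-cocycles of the simplex on $S$ that are supported on $\I$.
Put $\zeta(S,\I)=\dim Z(S,\I)$, and call $(S,\I)$ a \emph{frame} if $\zeta(S,\I)>0$.

If $\I$ consists of all $k$-subsets of $S$, then $\zeta(S,\I)=\binom{|S|-1}{k-1}$.
In general, for any $j\in S$, equation \eqref{EQ:simplex} expresses every $u_I$ through the entries whose index contains $j$.
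Therefore
\begin{equation}\label{EQ:degree}
\zeta(S,\I)\leq\min_{j\in S}|\{I\in\I:j\in I\}|\leq k|\I|/|S| .
\end{equation}
In particular, in a frame the members of $\I$ cover $S$.

\begin{defn}\label{DEF:packing}
A \emph{packing} is an assignment of weights $w(S,\I)\geq0$ to the frames such that
\begin{enumerate}[(P1)]
\item for each $k$-set $I$, the frames $(S,\I)$ with $I\in\I$ have total weight at most $1$;
\item if $(S,\I)$ and $(S',\I')$ have positive weight, then every member of $\I$ meets $S'$.
\end{enumerate}
Its \emph{value} is $\sum w(S,\I)\,\zeta(S,\I)$.
The largest value of a packing is denoted by $c(d,k)$.
\end{defn}

There is one rational linear program for each set of frames that (P2) allows.
So $c(d,k)$ is rational and computable, and it is attained by a packing with rational weights.
The next proposition contains Theorem \ref{THM:main}(iii).

\begin{prop}\label{PROP:constant}
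We have
\[
\min\left\{\binom d{k-1},\binom dk\right\}\leq c(d,k)\leq\binom dk-\binom{d-k}k .
\]
The first inequality is an equality if $k\leq2$ or $d\leq2k$.
It is strict if $k\geq5$ and $d=p^2+p+1$ for a prime $p$ that is large enough in terms of $k$.
\end{prop}
\begin{proof}
If $d<2k$, give weight $1$ to each frame $(I,\{I\})$.
This is a packing of value $\binom dk$.
If $d\geq2k$, take each set $S$ of size $d-k+1$, with all its $k$-subsets, and give it weight $1/\binom{d-k}{k-1}$.
Every $k$-set meets all these sets and lies in $\binom{d-k}{k-1}$ of them.
So this is a packing, and its value is $\binom d{k-1}$.

Now consider any non-zero packing.
We discard the frames of weight zero, and call a $k$-set \emph{used} if it belongs to the family $\I$ of a remaining frame.
Fix a used set $I_0$.
By (P2) and \eqref{EQ:degree}, $\zeta(S,\I)$ is at most the number of members of $\I$ that meet $I_0$.
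By (P1), the value is at most the number of $k$-sets that meet $I_0$.
This is the second inequality, and it settles the cases $k=1$ and $d<2k$.

Let $d=2k$.
For a used set $I$, put $y_I=k/(k+1)$ if its complement is used, and $y_I=1$ otherwise.
If a frame has $|S|=k$, then the complement of $S$ is not used, by (P2).
So \eqref{EQ:degree} gives $\zeta(S,\I)\leq\sum_{I\in\I}y_I$ for every frame, and the value is at most $\sum y_I$.
Each complementary pair contributes at most $2k/(k+1)$.
The total is at most $\frac k{k+1}\binom{2k}k=\binom{2k}{k-1}$.

Let $k=2$.
The used pairs form a graph on $[d]$.
Choose a maximal clique $Q$ with $|Q|\geq2$.
For each $v\notin Q$ choose $v'\in Q$ such that $\{v,v'\}$ is not used, and choose $v''\in Q\setminus\{v'\}$.
Let $\mathcal F$ consist of the pairs $\{v,v''\}$ and the edges of a cycle through $Q$ (a single edge if $|Q|=2$).
Then $|\mathcal F|\leq d$.
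An element of $Z(S,\I)$ has the form $u_{\{i,j\}}=g(j)-g(i)$, $i<j$, for a function $g$ on $S$.
Suppose that it vanishes on $\I\cap\mathcal F$, and hence on all members of $\mathcal F$ inside $S$.
By (P2), $S$ omits at most one vertex of $Q$, so $g$ is constant on $S\cap Q$.
For $v\in S\setminus Q$, at least one of $v',v''$ lies in $S$, and $g$ has the same value there as at $v$.
So $u=0$.
Hence $\zeta(S,\I)\leq|\I\cap\mathcal F|$, and the value is at most $d$.

Finally let $k\geq5$, and identify $[d]$ with the points of a projective plane of order $p$.
For each line, let $S$ be its complement and let $\I$ consist of the $k$-subsets of $S$ that are not collinear.
These pairs satisfy (P2).
The set $S$ has $p^2$ points, and each other line meets it in $p$ points.
Vanishing on such a line imposes at most $\binom{p-1}{k-1}$ conditions on a cocycle.
Since $k+1\leq2k-4$, we get
\[
\zeta(S,\I)\geq\binom{p^2-1}{k-1}-d\binom{p-1}{k-1}=\frac{p^{2k-2}}{(k-1)!}\bigl(1+O(p^{-2})\bigr).
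\]
A $k$-set is disjoint from at most $\mu=d-k(p+1)+\binom k2$ lines, so the weights $1/\mu$ satisfy (P1).
Thus
\[
c(d,k)\geq\frac{p^{2k-2}}{(k-1)!}\Bigl(1+\frac kp+O(p^{-2})\Bigr),
\]
whereas $\binom d{k-1}$ has the same expansion with $(k-1)/p$ in place of $k/p$.
\end{proof}

\subsection{The Upper Bound}

For $J\subseteq[d]$, the \emph{$J$-face} of a block $[0,\Lambda)^d$ is the set of its sites $t$ with $t_j=0$ for all $j\in J$.
The argument is a dichotomy.
If the $J$-faces of the supertiles carry many letters, then the $J$-components of cocycles are negligible.
If some $J$-face carries few letters, then we obtain condition (P2) for $J$.

The first lemma sorts cells according to the supertiles that they touch, in the spirit of \cite{BD,BDHS}.

\begin{lem}\label{LEM:rich}
Let $|J|=k$ and $\Phi=\phi_{l,m}$, and let $r$ be a positive integer.
Suppose that for every letter $a$ the $J$-face of $\Phi(a)$ carries at least $r$ different letters.
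Then the linear map $f\mapsto(\Phi^*f)_J$ on $Z^k(K_l)$ has rank at most $N/r+2knr\sqrt N$.
\end{lem}
\begin{proof}
Consider functions of a $J$-pattern $P$ of $K_m$.
Let $G$ be the span of those that depend only on the restriction of $P$ to a single facet of $\{0,1\}^J$.
There are $2k$ facets, so $\dim G\leq2k\sqrt N$.
Note that $(\delta g)_J\in G$ for all $g\in C^{k-1}(K_m)$.

Let $t$ lie in the $J$-face, and let $\pi_t(P)$ be the pattern of $\Phi(P)$ on the cell $(t+(\Lambda-1)e_J,J)$.
Its letter at the vertex $e_J$ is $\Phi(a)(t)$, where $a=P(e_J)$.
Each other cell $(t+z,J)$ in \eqref{EQ:pullback} has $z_j<\Lambda-1$ for some $j\in J$, so its pattern depends only on one facet of $P$.
Together with Lemma \ref{LEM:homotopy}, this shows that the linear map
\[
\rho_t(f)=(\Phi^*f)_J-f_J\circ\pi_t
\]
sends $Z^k(K_l)$ into $G$.

For each letter $a$, choose $r$ sites of the $J$-face at which $\Phi(a)$ has different letters.
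Let $\Theta$ be the set of all chosen sites, and let $Y=\bigcap_{t\in\Theta}\ker\rho_t$.
Then $Y$ has codimension at most $2knr\sqrt N$.
Call two $J$-patterns of $K_l$ equivalent if $f_J$ takes the same value on both for every $f\in Y$.
For $f\in Y$ and $t\in\Theta$ we have $(\Phi^*f)_J(P)=f_J(\pi_t(P))$.
So, for fixed $P$, the patterns $\pi_t(P)$ with $t\in\Theta$ lie in one class, and that class has at least $r$ members.
There are at most $N/r$ such classes, and the values of $f_J$ on them determine $(\Phi^*f)_J$.
Hence the map has rank at most $N/r$ on $Y$.
\end{proof}

\begin{lem}\label{LEM:poor}
Let $\U$ be a family of $k$-subsets of $[d]$, and let $Y\subseteq Z^k(K_m)$ be a subspace with the following properties.
\begin{enumerate}[(a)]
\item If $f\in Y$ and $I\notin\U$, then $f_I=0$.
\item For each $J\in\U$ there is a block that occurs in $X_m$ and contains all the patterns of $K_m$, such that every $f\in Y$ vanishes on every $k$-cell in the $J$-face of this block.
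\end{enumerate}
Then $\dim Y\leq c(d,k)N$.
\end{lem}
\begin{proof}
If $I\subseteq S$, then the function $D_{S\setminus I}f_I$ depends only on the letters in $\{0,1\}^S$.
For each $S$ with $|S|\geq k$ and each $S$-pattern $P$ of $K_m$, we may therefore define
\[
\psi_{S,P}(f)=\bigl((D_{S\setminus I}f_I)(P)\bigr)_{I\subseteq S,\ |I|=k}.
\]
This vector satisfies \eqref{EQ:simplex}, because
\[
\sum_{j\in L}\eps(j,L)\,D_{S\setminus(L\setminus j)}f_{L\setminus j}=D_{S\setminus L}(\delta f)_L=0 .
\]

List the pairs as $(S_1,P_1),(S_2,P_2),\dots$ with $|S_1|\geq|S_2|\geq\cdots$, and write $\psi_\nu=\psi_{S_\nu,P_\nu}$.
Let $Y_\nu$ be the subspace of $Y$ on which all $\psi_\mu$ with $\mu<\nu$ vanish.
The maps with $|S|=k$ are the evaluations of $f$ at the $k$-patterns, so the common kernel of all the $\psi_\nu$ is zero.
Call $\nu$ \emph{active} if $\psi_\nu(Y_\nu)\neq0$.
In that case let $\I_\nu$ be the set of coordinates that do not vanish identically on $\psi_\nu(Y_\nu)$.
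Then $(S_\nu,\I_\nu)$ is a frame, $\I_\nu\subseteq\U$ by (a), and
\begin{equation}\label{EQ:sum}
\dim Y=\sum_\nu\dim\psi_\nu(Y_\nu)\leq\sum_{\nu\text{ active}}\zeta(S_\nu,\I_\nu).
\end{equation}

We claim that each $I$ belongs to $\I_\nu$ for at most $N$ active indices $\nu$.
For each such $\nu$, choose $f^\nu\in Y_\nu$ with $\psi_\nu(f^\nu)_I\neq0$.
If $\mu<\nu$ is another such index, then $\psi_\mu(f^\nu)_I=0$.
As $\psi_\mu(f)_I$ is a linear function of $f_I$ alone, the functions $f^\nu_I$ are linearly independent.
They lie in a space of dimension at most $N$, and the claim follows.

We also claim that if $\nu$ is active, then $S=S_\nu$ meets every $J\in\U$.
Suppose that $S\cap J=\emptyset$.
Let $f\in Y_\nu$, let $I$ be a $k$-subset of $S$, and put $g=D_{S\setminus I}f_I$.
For $j\in J$, all the pairs with first entry $S\cup j$ come before $\nu$.
Hence
\[
\Delta_jg=D_{(S\cup j)\setminus I}f_I=0\qquad\text{on }X_m .
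\]
The pattern $P_\nu$ occurs on some cell $(z,S)$ of the block given by (b).
We can slide this cell in the directions of $J$, without changing the value of $g$, until it lies in the $J$-face.
There the value of $g$ is a signed sum of values of $f$ on $k$-cells in the $J$-face, and so it is zero.
Thus $\psi_\nu(f)=0$, and $\nu$ is not active.

Give each frame the weight $1/N$ times the number of active indices at which it appears.
The two claims say that this is a packing, so \eqref{EQ:sum} is at most $c(d,k)N$.
\end{proof}

\begin{prop}\label{PROP:upper}
If $k\geq2$, then the rank of $H^k(\Omega)$ is at most
\[
\bigl(c(d,k)+O(n^{-1/2})\bigr)N,
\]
where the implied constant depends only on $d$.
\end{prop}
\begin{proof}
By Proposition \ref{PROP:limit}, after discarding finitely many substitutions we may assume that $Z^k(K_0)$ maps onto $H^k(X_0)$.
Let $r=\lceil\sqrt n\,\rceil$.
Call a $k$-set $J$ \emph{poor at level $l$} if, for infinitely many $m$, some $\phi_{l,m}(a)$ has fewer than $r$ different letters on its $J$-face.
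Let $\U$ consist of the sets that are poor at every level.

Each $J\notin\U$ has a level $l(J)$ such that Lemma \ref{LEM:rich} applies to $\phi_{l(J),m}$ for all large $m$.
Fix one $m$ that works for all these $J$, and let $Y_0=\phi_{0,m}^*Z^k(K_0)$.
This space maps onto $H^k(X_m)$, so it is enough to bound its dimension.
It is contained in $\phi_{l(J),m}^*Z^k(K_{l(J)})$ for each $J\notin\U$.
So the conditions $f_J=0$, for $J\notin\U$, define a subspace of $Y_0$ of codimension at most $\binom dk(N/r+2knr\sqrt N)$.

Each $J\in\U$ is poor at level $m$.
So we can choose a block $\phi_{m,m'}(a)$ that contains all the patterns of $K_m$ and has fewer than $r$ different letters on its $J$-face.
At most $\binom dkr^{2^k}$ different $k$-patterns occur in that face.
Require in addition that $f$ vanish on all of them, for each $J\in\U$.
The resulting subspace satisfies the hypotheses of Lemma \ref{LEM:poor}, and therefore
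\[
\dim Y_0\leq c(d,k)N+\binom dk\Bigl(\frac Nr+2knr\sqrt N\Bigr)+\binom dk^2r^{2^k}.
\]
Here $r^{2^k}=O(\sqrt N)$, and $\sqrt N\geq n^2$ because $k\geq2$.
So all the error terms are $O(N/\sqrt n)$.
\end{proof}

When $k=1$ the error in Lemma \ref{LEM:rich} is too large, but there is a direct argument.
Its last step is the classical one of Gottschalk and Hedlund \cite{GH}.
Recall that $c(d,1)=1$.

\begin{prop}\label{PROP:upper-one}
The rank of $H^1(\Omega)$ is at most $n^2+(d-1)\sqrt d\,n$.
\end{prop}
\begin{proof}
As before, we may assume that some subspace $Y\subseteq Z^1(K_0)$ maps isomorphically onto $H^1(X_0)$.
Put $r=n/\sqrt d$.
For $i\neq j$, let $\Gamma_{ij}$ be the graph on the $\{j\}$-patterns of $K_0$ in which two are joined if they are opposite sides of an $\{i,j\}$-pattern of $K_0$.

Suppose that, for some $i$, all components of all the graphs $\Gamma_{ij}$ have at least $r$ vertices.
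If a cocycle has $f_i=0$, then $\Delta_if_j=0$, so $f_j$ is constant on the components of $\Gamma_{ij}$.
Hence $\dim Y\leq n^2+(d-1)n^2/r$, as required.

Otherwise, for each $i$, some $\Gamma_{ij}$ has a component with fewer than $r$ vertices.
Let $\A_i$ be the set of first letters of the patterns in this component.
If one of these patterns occurs at $z$ in a configuration of $X_0$, then all the letters on the line $z+\Z e_i$ belong to $\A_i$.
Suppose that $f\in Y$ and that, for each $i$, the function $f_i$ vanishes on the patterns with both letters in $\A_i$.
We show that $f=0$, which gives $\dim Y\leq dr^2=n^2$.

Fix $x\in X_0$.
Since $f$ is a cocycle, there is $F:\Z^d\to\Q$ with $F(0)=0$ and $F(z+e_i)-F(z)=f_i(\sigma^zx)$.
By minimality, every line in direction $i$ is within a uniformly bounded distance of a parallel line on which $F$ is constant.
So $F$ has uniformly bounded oscillation on all coordinate lines, and hence is bounded.
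Its values have a common denominator, so it attains its minimum and its maximum.

Take a box in $x$ that contains a site of each kind.
The letters in a box determine the differences of $F$ within it.
So, wherever the pattern of this box recurs in $x$, the function $F$ again attains its minimum at the corresponding site.
Every site is within a bounded distance of such a recurrence.
Therefore $F(z)-\min F=g(\sigma^zx)$ for a locally constant function $g$ on $X_0$.
Then $f=\delta g$ on the orbit of $x$, and so on all of $X_0$.
Since $Y$ contains no non-zero coboundary, $f=0$.
\end{proof}

\subsection{The Lower Bound}

We now turn a packing into a substitution.
To share out the patterns among the tubes, we use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{thm}[Kahn \cite{K}]\label{THM:kahn}
For every $\kappa\geq1$ and $\eta>0$ there is $\alpha>0$ with the following property.
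Let a finite hypergraph have edges of size at most $\kappa$, with non-negative weights.
Suppose that the edges through any vertex have total weight at most $1$, and that the edges through any two distinct vertices have total weight less than $\alpha$.
Then there is a set of pairwise disjoint edges whose number is at least $1-\eta$ times the total weight of all edges.
\end{thm}

Fix a packing $w$ with rational weights and value $c=c(d,k)$, and fix an integer $s\geq2$.
Put $q=n-2$, and let
\[
\A=\Z/q\ \sqcup\ \{\circ,\star\}.
\]
Call a $k$-pattern $P$ \emph{regular} if its letters lie in $\Z/q$ and its alternating sum $\sum_z(-1)^{z_1+\dots+z_d}P(z)$ is not zero.
A pattern that is constant in one of its directions is not regular.

\begin{defn}
A \emph{cluster} with frame $(S,\I)$ is a map $x:[0,s]^S\to\Z/q$ of the form
\[
x(z)=\sum_{I\in\I}\xi_I(z_I),
\]
where $z_I$ is the projection of $z$ to $[0,s]^I$ and the maps $\xi_I:[0,s]^I\to\Z/q$ are arbitrary.
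Its \emph{marked cells} are the $k$-cells in $[0,s]^S$ whose types belong to $\I$.
\end{defn}

There are $\nu_S=s^k(s+1)^{|S|-k}$ marked cells of each type in $\I$.
The patterns on the unmarked $k$-cells are not regular, because each summand $\xi_I(z_I)$ is constant in some direction of such a cell.

\begin{lem}\label{LEM:clusters}
There is a finite list of clusters, with frames $(S_i,\I_i)$ of positive weight, such that the patterns on all their marked cells are regular and pairwise different, and
\[
\sum_i\zeta(S_i,\I_i)(s-1)^{|S_i|}\geq(1-o(1))\Bigl(\frac{s-1}{s+1}\Bigr)^dcN\qquad(n\to\infty).
\]
\end{lem}
\begin{proof}
Choose a positive integer $M$ such that all the numbers $Mw(S,\I)/\nu_S$ are integers.
A \emph{bundle} is a list containing that many clusters with frame $(S,\I)$, for each frame.
By (P1), a bundle has at most $M$ marked cells of each type.
Let $\kappa$ be its total number of marked cells.
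Neither $M$ nor $\kappa$ depends on $n$.

Choose a bundle at random, by taking all the values of all the maps $\xi_I$ independent and uniform.
Put $Q=q^{2^k}$.
The pattern on a marked cell of type $I$ is uniform among the $Q$ possibilities, because of the summand $\xi_I$.

If $\gamma$ and $\gamma'$ are different marked cells, then some letter of $\gamma'$ is uniform and independent of the pattern on $\gamma$.
This is clear if they lie in different clusters.
If they lie in the same cluster, take a vertex $z$ of $\gamma'$ that is not in $\gamma$.
Since $\gamma$ is a product set, there is $j\in S$ such that no vertex of $\gamma$ has $j$th coordinate $z_j$.
Some $I\in\I$ contains $j$, and then $\xi_I(z_I)$ enters the letter at $z$ but no letter of $\gamma$.

Call a bundle \emph{good} if its $\kappa$ marked patterns are regular and different.
By the last two paragraphs, the random bundle is good with probability at least $1-\kappa^2/q$.
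Form a hypergraph on the regular $k$-patterns whose edges are the sets of marked patterns of good bundles.
Give an edge the weight $Q/M$ times the probability that the random bundle is good and produces that edge.

The weight through a vertex is at most $(Q/M)\cdot M/Q=1$.
The weight through two distinct vertices is at most $(Q/M)\cdot\kappa^2/(Qq)$, which tends to $0$.
The total weight is $(1-o(1))Q/M$.
By Theorem \ref{THM:kahn}, there are at least $(1-o(1))Q/M$ good bundles with disjoint sets of marked patterns.
Take all their clusters.
Each bundle contributes
\[
\sum_{(S,\I)}\frac{Mw(S,\I)}{\nu_S}\,\zeta(S,\I)(s-1)^{|S|}\geq Mc\Bigl(\frac{s-1}{s+1}\Bigr)^d
\]
to the sum, and $Q=(1-o(1))N$.
\end{proof}

\begin{example}\label{EX:tubes}
Number the clusters of Lemma \ref{LEM:clusters} by $i=1,\dots,p$.
Choose $\lambda$ so large that $[1,\lambda-2]$ contains disjoint intervals $B_0,\dots,B_p$, where $B_0$ has $2n+1$ elements and the others have $s+3$.
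Put $S_0=[d]$, and define the \emph{tubes}
\[
T_i=\{z\in\Z^d: z_j\in B_i+\lambda\Z\text{ for all }j\in S_i\}.
\]
By (P2) any two of the sets $S_i$ intersect, so the tubes are disjoint.
The \emph{core} of $T_i$ is defined in the same way, with the two endpoints of $B_i$ removed.
Every cell with a vertex in the core lies in the tube.

Fill the tubes $\lambda\Z^d$-periodically as follows.
Outside the cores use the letter $\circ$.
For $i\geq1$, fill the core of $T_i$ with cluster $i$ in the directions of $S_i$, extended so as to be constant in the other directions.
In one period of the core of $T_0$, select $n$ sites, no two of which are adjacent.
Put the letters other than $\circ$ on $n-1$ of them, and keep the last site in reserve.
Use $\circ$ on the rest of that core.

Let $\bar a=a$ for $a\neq\star$, and let $\bar\star=\circ$.
Define $\phi(a)$ to have the filling just described on the tubes, and the letter $\bar a$ off the tubes.
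On the reserved site it has the letter $0\in\Z/q$ if $a=\star$, and $\circ$ otherwise.
\end{example}

\begin{prop}\label{PROP:lower}
The substitution of Example \ref{EX:tubes} is primitive and recognizable, and
\[
\rank H^k(\Omega)\geq\sum_{i=1}^p\zeta(S_i,\I_i)(s-1)^{|S_i|}-\binom d{k-1}\sqrt N .
\]
\end{prop}
\begin{proof}
Every block $\phi(a)$ contains every letter.
It contains $\star$ exactly once, at a site that does not depend on $a$, and different letters have different blocks.
So $\phi$ is primitive and recognizable.

Let $V_i$ be the space of ordinary $k$-cocycles of the cubical grid $\Z^{S_i}$ that are supported on the marked cells of cluster $i$.
For $u\in Z(S_i,\I_i)$ and a function $g$ supported on $[1,s-1]^{S_i}$, consider the cochain
\[
(z,I)\mapsto u_I\,(D_Ig)(z),
\]
where $D_I$ now denotes the iterated difference of a function on the grid.
It is supported on marked cells, and it is a cocycle by \eqref{EQ:simplex}.
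Each $D_I$ is injective on finitely supported functions, so the resulting linear map on the tensor product of the two spaces is injective.
Therefore
\begin{equation}\label{EQ:Vi}
\dim V_i\geq\zeta(S_i,\I_i)(s-1)^{|S_i|}.
\end{equation}

Let $h=(h_i)\in\bigoplus_{i=1}^pV_i$.
Define a function $f^h$ on $k$-patterns by $f^h(P)=h_i(\gamma)$ if $P$ is the pattern on a marked cell $\gamma$ of cluster $i$, and by $f^h(P)=0$ otherwise.
This is well defined by Lemma \ref{LEM:clusters}, and $f^h$ vanishes on patterns that are not regular.

We also need two cochains on the grid $\Z^d$.
First, translate each $h_i$ to the position of its cluster, repeat it with period $\lambda$, and pull it back by the projection $\Z^d\to\Z^{S_i}$.
The sum over $i$ is a $\lambda\Z^d$-periodic cocycle $\tilde h$, supported on cells in the cores of $T_1,\dots,T_p$.
Second, call $(z,I)$ a \emph{seam cell} if $z_j\equiv-1\pmod\lambda$ for all $j\in I$.
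For a cochain $\theta$ on the grid, let $\theta^\lambda(z,I)$ be $\theta(\lfloor z/\lambda\rfloor,I)$ on seam cells and $0$ on other cells.
This is the pullback under the cellular map $z\mapsto\lfloor z/\lambda\rfloor$, so it takes cocycles to cocycles.

For any configuration $y$, let $f^h[y]$ be the cochain on the grid obtained by evaluating $f^h$ on the patterns of $y$.
We claim that
\begin{equation}\label{EQ:key}
f^h[\phi(y)]=\tilde h+(f^h[y])^\lambda .
\end{equation}
Let $\gamma$ be a $k$-cell of type $I$.

Suppose first that $\gamma$ meets a tube $T_i$.
Then the last term vanishes on $\gamma$.
Indeed, if $I$ belongs to none of $\I_1,\dots,\I_p$, then $f^h$ is zero on all $I$-patterns.
Otherwise (P2) provides $j\in I\cap S_i$.
The vertices of a seam cell of type $I$ have $j$th coordinate $-1$ or $0$ modulo $\lambda$, so such a cell cannot meet $T_i$.

It remains in this case to compare $f^h[\phi(y)]$ with $\tilde h$.
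If $i=0$, or if $\gamma$ does not lie in the core, then $\gamma$ carries the letter $\circ$ and both values are zero.
If $i\geq1$ and $\gamma$ lies in the core, then the two values agree by definition when $I\in\I_i$.
When $I\notin\I_i$, the cell either projects to an unmarked cell or has a direction outside $S_i$.
Its pattern is then not regular, and both values are zero.

Suppose next that $\gamma$ meets no tube.
Then $\tilde h(\gamma)=0$, and the letter at each vertex $z$ of $\gamma$ is $\bar a$, where $a=y(\lfloor z/\lambda\rfloor)$.
If $\gamma$ is not a seam cell, then its pattern is constant in some direction, and both sides of \eqref{EQ:key} vanish.
If it is a seam cell, then its pattern is the corresponding pattern of $y$ with $\star$ replaced by $\circ$.
That replacement does not change $f^h$.
This proves \eqref{EQ:key}.

If $y$ is a constant configuration, then $f^h[y]=0$.
By \eqref{EQ:key} and induction, $f^h[\phi^m(y)]$ is a cocycle for every $m$.
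Every pattern of $K=K_0$ occurs in some $\phi^m(y)$, so $f^h\in Z^k(K)$.
All marked patterns belong to $K$, so the map $h\mapsto f^h\in Z^k(K)$ is injective.

Let $V\subseteq Z^k(K)$ be spanned by the $f^h$ and by the \emph{constant} cochains, whose components are constant functions.
The map $\phi^*$ multiplies constant cochains by $\lambda^k$.
Exactly one of the cells $(z,I)$ with $z\in[0,\lambda)^I$ is a seam cell.
So summing \eqref{EQ:key} over these cells shows that $\phi^*f^h-f^h$ is a constant cochain.
Hence $\phi^*V=V$.
The coboundaries in $Z^k(K)$ have dimension at most $\dim C^{k-1}(K)\leq\binom d{k-1}\sqrt N$.
The result now follows from \eqref{EQ:Vi} and Corollary \ref{COR:survive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}(ii)]
Propositions \ref{PROP:upper} and \ref{PROP:upper-one} show that the upper limit of $R(n,d,k)/N$ is at most $c(d,k)$.
Lemma \ref{LEM:clusters} and Proposition \ref{PROP:lower} show that the lower limit is at least $(\frac{s-1}{s+1})^dc(d,k)$ for every $s\geq2$, even among single substitutions.
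Let $s\to\infty$.
\end{proof}

\section{Tiles of Other Shapes}\label{SEC:shapes}

In dimension one the bound of \cite{GM} holds whatever the lengths of the tiles.
Our last example shows that this has no analogue in the plane.

\begin{example}
Let $M\geq2$.
We construct a primitive, recognizable substitution with finite local complexity on two prototiles, a unit square and an $M\times1$ bar, for which $H^2$ has rank at least $M$.

Write the square as a letter $u$, and the bar as a horizontal word $b_0b_1\cdots b_{M-1}$, with indices taken modulo $M$.
Choose a square pattern $W$ that consists of the letter $u$, apart from the following groups of bars.
There is one stack of three aligned bars.
For each $j\in[0,M)$ there is one pair of bars in adjacent rows, with the upper bar $j$ places to the left of the lower.
Each group is enclosed by its own rectangular ring of letters $u$, which encloses no other group.

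Let $\lambda\equiv1\pmod M$ be large.
Let $\phi(u)$ be the $\lambda\times\lambda$ block of letters $u$ with $W$ written in its interior.
Let $\phi(b_i)$ be the same block with its top and bottom rows replaced by $b_ib_{i+1}\cdots b_{i+\lambda-1}$.
The blocks $\phi(b_0),\dots,\phi(b_{M-1})$ fit together into a tiling of the inflated bar by bars and squares.
So $\phi$ defines a substitution on the two prototiles, and cutting the bars into labelled squares identifies its tiling space with that of the block substitution $\phi$.
The tilings have finite local complexity, and they are edge-to-edge if the integer points on the boundary of the bar are counted as vertices.

The substitution is primitive.
It is recognizable, because the stacks of height three locate the blocks and the corner letter of $\phi(a)$ is $a$.

Let $f_j$ be the $2$-cochain that equals $1$ on the $2\times2$ patterns whose left column has $b_i$ below $b_{i+j}$ for some $i$, and equals $0$ on all others.
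In \eqref{EQ:pullback}, the cells between two vertically adjacent blocks contribute $\lambda f_j$, and the other cells contribute a constant that comes from $W$.
So $\phi^*$ maps the span of $f_0,\dots,f_{M-1}$ and the constant cochain onto itself.

Now sum a $2$-cochain over the cells bounded by the ring around the $j$th pair of bars.
An element of $\delta C^1(K_0)$ gives zero, since opposite sides of the ring carry the same patterns.
The cochain $f_{j'}$ gives $M-j$ if $j'=j$, and zero otherwise.
So $f_0,\dots,f_{M-1}$ are independent in $H^2(K_0)$, and Corollary \ref{COR:survive} gives $\rank H^2(\Omega)\geq M$.
\end{example}

\begin{thebibliography}{9}

\bibitem{AP}
J.~E. Anderson and I.~F. Putnam.
Topological invariants for substitution tilings and their associated $C^*$-algebras.
\emph{Ergodic Theory Dynam. Systems}, 18:509--537, 1998.

\bibitem{BD}
M.~Barge and B.~Diamond.
Cohomology in one-dimensional substitution tiling spaces.
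\emph{Proc. Amer. Math. Soc.}, 136:2183--2191, 2008.

\bibitem{BDHS}
M.~Barge, B.~Diamond, J.~Hunton, and L.~Sadun.
Cohomology of substitution tiling spaces.
\emph{Ergodic Theory Dynam. Systems}, 30:1607--1627, 2010.

\bibitem{GM}
F.~G\"ahler and G.~R. Maloney.
Cohomology of one-dimensional mixed substitution tiling spaces.
\emph{Topology Appl.}, 160:703--719, 2013. arXiv:1112.1475.

\bibitem{GH}
W.~H. Gottschalk and G.~A. Hedlund.
\emph{Topological Dynamics}.
Amer. Math. Soc. Colloq. Publ. 36, 1955.

\bibitem{K}
J.~Kahn.
A linear programming perspective on the Frankl--R\"odl--Pippenger theorem.
\emph{Random Structures Algorithms}, 8:149--157, 1996.

\bibitem{LRT}
J.~Liu, J.~Rosenberg, and R.~Trevi\~no.
New results on tilings via cup products and Chern characters on tiling spaces.
arXiv:2409.18789.

\bibitem{R}
D.~Rust.
An uncountable set of tiling spaces with distinct cohomology.
\emph{Topology Appl.}, 205:58--81, 2016. arXiv:1411.4991.

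\bibitem{S}
L.~Sadun.
Pattern-equivariant cohomology with integer coefficients.
\emph{Ergodic Theory Dynam. Systems}, 27:1991--1998, 2007.

\end{thebibliography}

\end{document}
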